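# Cubic growth of weight-constrained list-decodable codes above the Plotkin point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A binary code is $(L-1)$-list-decodable with radius $\tau$ if no Hamming ball of relative radius $\tau$ contains $L$ codewords. Beyond a critical radius, the Plotkin point, such codes have bounded size. We study how this size grows as the excess $\epsilon$ tends to zero, when $L$ is odd and the weights of the codewords are prescribed on several blocks of coordinates. For every large $L\equiv3\pmod 4$ and an explicit open family of weight profiles, we determine the answer up to logarithmic factors. The largest code has size $\epsilon^{-3}$, and at the Plotkin point itself the largest code of length $n$ has size $n^{3/2}$. The upper bounds hold for all large odd $L$ and all near-balanced profiles, including codes with no weight constraint.

## 1. Introduction

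In list decoding, the receiver may output up to $L-1$ candidates, one of which must be the transmitted codeword. We consider binary codes and an adversary who flips a fraction of the bits. Blinovsky [Bli86] found the critical fraction, called the *Plotkin point*. Below it there are exponentially large codes. At distance $\epsilon$ above it, the size of a code is bounded in terms of $L$ and $\epsilon$ alone. Zhang, Budkuley and Jaggi [ZBJ19] extended this picture to general adversarial channels with constrained inputs. Both proofs use the hypergraph Ramsey theorem and say little about the growth as $\epsilon\to0$.

That growth depends on the parity of $L$. Alon, Bukh and Polyanskiy [ABP19] proved that it is $\Theta(\epsilon^{-1})$ for even $L$ and $\Theta(\epsilon^{-3/2})$ for $L=3$, and left odd $L\ge5$ open. Over alphabets of size at least three it is always $\Theta(\epsilon^{-1})$ [RYZ23]. To our knowledge, the exponent has not been determined for any odd $L\geq5$ in the binary case, with or without weight constraints.

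We determine it for a family of *multiply constant-weight codes* [CCD+14], in which the coordinates are split into blocks and every codeword has a prescribed weight on each block. The exponent is $3$. For unconstrained codes we obtain only the upper bound, and the exponent in that case remains open.

## 2. Overview of our results and techniques

Let $L\equiv3\pmod4$ be large. Suppose that the relative weights of the blocks are within $L^{-1/2}$ of $1/2$ and satisfy the sign condition of Definition 2. Corollary 11 states that the maximal size $M(\epsilon)$ of a code $\epsilon$-above the Plotkin point satisfies
$$\Omega_L\big(\epsilon^{-3}\log^{-6L}(1/\epsilon)\big)\le M(\epsilon)\le O_L(\epsilon^{-3}).$$
The argument has three parts.

1. (The radius of a list.) For odd $L$, the radius of a typical list is governed by $2L$ linear forms, obtained by dropping one word or by counting one word twice (Lemma 2). Each form expands into correlations of orders $2,\dots,L-1$.

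2. (Upper bound.) We show that the root mean square of the pair correlations in a code of size $M$ is $O_L(M^{-1/3})$. Two disjoint, unusually correlated pairs can be completed to a list of small radius, so positive correlations have light tails. A third-moment inequality then yields a dense graph of positively correlated pairs. A complete bipartite subgraph of it has small radius (Theorem 3).

3. (Construction.) We balance blocks of different weights so that all correlations of orders $3,\dots,L-2$ cancel. A variant of the Kasami code makes positive pair correlations negligible. We cannot control the signs of the correlations of order $L-1$. Instead, we give them widely different magnitudes. If a dominant one is negative, we drop a word. If it is positive, we count a word twice (Theorem 7).

## 3. Relation to prior works

Plotkin-type bounds for multiply constant-weight codes under unique decoding appear in [WWSG15]. The closest work on list decoding is [ABP19]. From it we take the use of weighted mean radii, the Ramsey argument against biased subcodes (Lemma 4 below, which goes back to [Bli86]), and the reduction to lists of nearly product type. Our work differs as follows.

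1. For $L=3$ the radius depends only on pairwise distances. For larger odd $L$, higher correlations can be as large as pair correlations, and they have to be controlled.

2. The lower bound for $L=3$ in [ABP19] comes from triangle-free graphs. Ours uses correlations of order $L-1$, together with the forms that count a word twice.

Several ingredients are classical. Positivity of the third moment of a Gram matrix is a standard tool just outside the Plotkin range; see [Sid71, Bal23]. Our base code is a variant of the small Kasami code [Kas66], with skewed correlations like those in [Sid71]. Our colouring combines the Erdős–Hajnal stepping-up construction [GRS90] with the colour reduction of Cole and Vishkin [CV86].

## 4. Preliminaries

Throughout, $L=2k+1\ge7$ and $r=2k$. Words are functions $a:[n]\to\{\pm1\}$, and $\mathbb E_t$ is the average over $t\in[n]$. We write $u_S=\prod_{i\in S}u_i$. The letters $C,c$ denote absolute positive constants. Constants in $O_L$ and $\Omega_L$ may depend on $L$ and on the profile defined below.

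The *radius* $\operatorname{rad}(\mathcal L)$ of a list is the least relative radius of a Hamming ball containing it. A code is *list-decodable with radius* $\tau'$ if every list of $L$ distinct codewords has radius greater than $\tau'$.

### 4.1 Profiles

**Definition 1.** A *profile* is a finite family of rational pairs $(\alpha_j,m_j)$ with $\alpha_j>0$, $\sum_j\alpha_j=1$ and $|m_j|<1$. A code has this profile if $[n]$ is split into blocks $I_j$ of size $\alpha_jn$ and every codeword has average $m_j$ on $I_j$. We waive the condition on blocks with $m_j=0$, so the profile $(1,0)$ describes unconstrained codes.

The construction in Section 6 meets the condition on all blocks, so the waiver does not affect our results. Put $m(t)=m_j$ for $t\in I_j$.

Let $\Phi(m)=\mathbb E|X_1+\dots+X_r|$ for independent signs of mean $m$, and set
$$\gamma=\sum_j\alpha_j\Phi(m_j),\qquad \tau=\frac12-\frac{\gamma}{2r}.$$
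This $\tau$ is the Plotkin point of the profile. Random coding with expurgation gives exponentially large codes at every smaller radius, although we do not use this.

For $x\in\{\pm1\}^r$ we have the expansion
$$|x_1+\dots+x_r|=\sum_{S\subseteq[r]}\beta_{|S|}(m)\prod_{i\in S}(x_i-m),\qquad \beta_p=\frac{(r-p)!}{r!}\Phi^{(p)}.\tag{1}$$
A second difference gives $\beta_2(m)=\binom{r-2}{k-1}\big(\frac{1-m^2}{4}\big)^{k-1}$. In particular, $\beta_r$ is a constant of sign $(-1)^{k-1}$, and $\Phi''>0$ on $(-1,1)$.

**Definition 2.** A profile is *near-balanced* if $|m_j|\le2/\sqrt L$ for all $j$. It is *mixed* if, for every even $p$ with $4\le p\le r-2$, the numbers $\beta_p(m_j)$ include a positive one and a negative one.

For $|m|\le2/\sqrt L$, Cauchy's estimate on a disc of radius $L^{-1/2}$ gives
$$cL^{-1/2}\le\beta_2(m)\le CL^{-1/2},\qquad|\beta_p(m)|\le C_pL^{-(p-1)/2}\quad(L\ge2p).\tag{2}$$

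**Lemma 1.** If $k\ge4$ and $4\le p\le r-2$ is even, then $\beta_p$ changes sign in $(0,2/\sqrt L)$.

*Proof.* Let $i=p-2$ and $N=k-1-i/2$. By Rolle's theorem, the $i$th derivative of $(1-m^2)^{k-1}$ has only real roots, and those in $(-1,1)$ are simple. It is therefore a multiple of $\prod_{l\le N}(1-y_lm^2)$ with $y_l>0$. Comparing coefficients, the first two elementary symmetric functions of the $y_l$ are $e_1=(i+1)N$ and $e_2=(i+1)(i+3)N(N-1)/6$. Hence
$$\max_l y_l\ge \frac{\sum y_l^2}{\sum y_l}=e_1-\frac{2e_2}{e_1}\ge\frac23iN\ge\frac43(k-2)>\frac L4.\qquad\square$$

Thus near-balanced mixed profiles exist, with at most $k-1$ blocks. Being mixed is an open condition, and it holds whenever the $m_j$ are sufficiently dense in $[0,2/\sqrt L]$.

### 4.2 The margin of a list

Let $\mathcal L=(a_1,\dots,a_L)$, with repetitions allowed, and let $\Sigma=\sum_ia_i$. Define
$$g_i=\mathbb E_t|\Sigma-a_i|-\gamma,\qquad h=\frac1r\sum_ig_i,\qquad d_i=h-g_i,\qquad g_i'=h+d_i.$$
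The *margin* of the list is
$$\operatorname{mar}(\mathcal L)=\min_i\min(g_i,g_i')=h-\max_i|d_i|.$$
Since $|\Sigma\pm a_i|=|\Sigma|\pm a_i\operatorname{sgn}\Sigma$, we have
$$d_i=\mathbb E_t[a_i\operatorname{sgn}\Sigma]-\frac\gamma r,\qquad h=\sum_id_i,\qquad \mathbb E_t|\Sigma+a_i|=\frac{L+1}r\gamma+g_i'.\tag{3}$$

For a codeword $a$ put $u_a=a-m$. For a list put $u_i=u_{a_i}$ and $Z_S=\mathbb E_t[\beta_{|S|}(m)u_S]$. Terms of order one vanish, by the weight condition and because $\beta_1(0)=0$. So (1) gives, with sums over $2\le|S|\le r$,
$$g_i=\sum_{S\not\ni i}Z_S,\qquad g_i'=\sum_S\Big(\frac{L-|S|}k-\mathbf 1_{i\notin S}\Big)Z_S.\tag{4}$$
All coefficients in (4) have absolute value at most $2$. They are nonnegative for $|S|\in\{2,4\}$. They are at least $1/2$ when $|S|=2$ and $i\notin S$.

Fix a small $\eta_0>0$, depending on $L$ and the profile. A list is *regular* if $|\mathbb E_t[\mathbf 1_{I_j}u_S]|\le\eta_0$ for all $j$ and all nonempty $S$. The words of a regular list are distinct, every sign pattern occurs in $\Omega_L(n)$ coordinates, and $h=O_L(\eta_0)$.

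**Lemma 2.**

(a) If $\operatorname{mar}(\mathcal L)\le-\eta<0$, then $\operatorname{rad}(\mathcal L)\ge\tau+\eta/(2L+2)$.

(b) Always $\operatorname{rad}(\mathcal L)\le\tau-\frac12\min_id_i$.

(c) If $\mathcal L$ is regular and $\operatorname{mar}(\mathcal L)\ge(L+1)2^{L+1}/n$, then $\operatorname{rad}(\mathcal L)\le\tau$.

*Proof.* For any probability vector $w$, the radius is at least $\frac12-\frac12\mathbb E_t|\sum_iw_ia_i|$. Take $w$ proportional to the all-ones vector with one entry changed to $0$ or to $2$, and use (3). This proves (a). For (b), use the centre $\operatorname{sgn}\Sigma$.

For (c), put $\eta=\operatorname{mar}(\mathcal L)/(L+1)$ and $d_i'=d_i-\eta$. Then $h':=\sum_id_i'\ge\max_i|d_i'|$ and $h'>0$. As $L$ is odd, the vertices of $\{x\in[-1,1]^L:\sum x_i=1\}$ are sign vectors. Hence $d'=\sum_X\lambda_XX$, where $X$ runs over sign vectors of sum $1$, $\lambda_X\ge0$ and $\sum\lambda_X=h'\le h$.

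Start from the centre $\operatorname{sgn}\Sigma$ and, for each $X$, flip it in $\lfloor\lambda_Xn/2\rfloor$ coordinates with pattern $X$. There are enough such coordinates if $\eta_0$ is small. The new centre $y$ satisfies $\mathbb E_t[a_iy]\ge\gamma/r+\eta-2^{L+1}/n\ge\gamma/r$ for every $i$. $\square$

## 5. Upper bound

**Theorem 3.** There is an absolute constant $L_0$ with the following property. Let $L\ge L_0$ be odd and let the profile be near-balanced. A code of length $n$ with this profile that is list-decodable with radius $\tau$ has size $O_L(n^{3/2})$. If it is list-decodable with radius $\tau+\epsilon$, where $\epsilon>0$, it has size $O_L(\epsilon^{-3})$.

### 5.1 Setup

Let $\bar\beta=\mathbb E_t\beta_2(m)$ and $\langle f,f'\rangle=\mathbb E_t[\beta_2(m)ff']/\bar\beta$. By (2), this measure on coordinates is within an absolute constant factor of the uniform one. Put $\rho(a,b)=\langle u_a,u_b\rangle$, so that $|\rho|\le4$ and $Z_{\{i,j\}}=\bar\beta\rho(a_i,a_j)$. For a set $T$ of codewords, put
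$$\mu_T=\mathbb E_{a\in T}u_a,\qquad\sigma(T)=\|\rho\|_{L^2(T\times T)}.$$

For a random function $U$, let $K_U(t,t')=\mathbb E[U(t)U(t')]$. Its $L^2$ norm satisfies $\|K_U\|^2=\mathbb E\langle U,U'\rangle^2$, where $U'$ is an independent copy of $U$. We use two elementary facts.

First, $\mathbb E\langle U,U'\rangle^3=\|\mathbb EU^{\otimes3}\|^2\ge0$, and so
$$\mathbb E|\langle U,U'\rangle|^3\le2\,\mathbb E\langle U,U'\rangle_+^3.\tag{5}$$
Second, if $U_1,U_2,\phi$ are independent and $|\phi|\le b$, then expanding the square and applying Cauchy–Schwarz gives
$$\mathbb E\big(\mathbb E_t[\phi U_1U_2]\big)^2\le Cb^2\|K_{U_1}\|\,\|K_{U_2}\|.\tag{6}$$

For $\mu=\mu_T$, the mean of $g_i$ over independent words from $T$ is
$$\Delta(\mu):=\sum_{S\subseteq[r],\,|S|\ge2}\mathbb E_t[\beta_{|S|}(m)\mu^{|S|}]=\mathbb E_t[\Phi(m+\mu)-\Phi(m)-\Phi'(m)\mu]=\Omega_L(\|\mu\|^2).\tag{7}$$

From now on, codes have the given profile and are list-decodable with radius $\tau$.

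**Lemma 4.** For every $\eta>0$ and every function $f$ with $|f|\le1$, at most $O_{L,\eta}(1)$ codewords satisfy $|\mathbb E_t[fu_a]|>\eta$.

*Proof.* Otherwise many of them give the same sign. By Ramsey's theorem, we find among these an arbitrarily large set $T$ on which each $Z_S$, for distinct words, is within an arbitrarily small $\eta'$ of a number depending only on $|S|$. Then every list of distinct words from $T$ has
$$g_i=\Delta(\mu_T)+O_L(\eta'+1/|T|)\quad\text{for all }i.$$
Here $\Delta(\mu_T)=\Omega_L(\eta^2)$ by (7). So all $d_i$ are positive, contradicting Lemma 2(b). $\square$

Lemma 4 has the following consequence. Suppose that, in a random list, every nonempty set $S$ of positions contains one whose law, given the other words of $S$, has atoms at most $1/N$. Then the list is irregular with probability $O_L(1/N)$.

We will prove that
$$\sigma(\mathcal C)^3|\mathcal C|=O_L(1).\tag{8}$$
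This implies Theorem 3. Indeed, $u_a$ has norm at least $c$, so the kernel of a uniformly random $u_a$ has trace at least $c^2$ and rank at most $n$. Hence $\sigma(\mathcal C)^2\ge c^4/n$, which gives the first bound. By (6), a random list has $\mathbb E\sum_S|Z_S|=O_L(\sigma(\mathcal C))$, and its words are distinct with probability at least $1/2$ if $|\mathcal C|\ge L^2$. Lemma 2(b) then gives $\epsilon=O_L(\sigma(\mathcal C))$, which is the second bound.

Suppose that (8) fails along a sequence of codes. Replace each code by a subset $\mathcal C$ maximizing $\sigma(\mathcal C)^3|\mathcal C|$, and write
$$M=|\mathcal C|,\qquad\sigma=\sigma(\mathcal C),\qquad F=\sigma^3M\to\infty.$$
Asymptotic notation now refers to this sequence, and we pass to subsequences freely. We have $M\to\infty$, and $\sigma\to0$ by Lemma 4. Since $1/n=O(\sigma^2)$, Lemma 2(c) shows that
$$\text{every regular list has margin at most }o(\sigma).\tag{9}$$

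### 5.2 Large positive correlations are rare

**Lemma 5.** There are $\mathcal C'\subseteq\mathcal C$ with $|\mathcal C'|\ge7M/8$ and $\Lambda=O_L(1)$ such that every $a\in\mathcal C'$ satisfies
$$\sum_{b\in\mathcal C'}(\rho(a,b)-2\Lambda\sigma)_+^3=O_L(1).$$

*Proof.* We choose large constants $A,B$, and then a large constant $\Lambda$. Put
$$D(s)=B\big(s^{-5/2}+\sigma^{1/2}s^{-7/2}\big).$$
Let $s$ run downwards through the powers of two in $[\Lambda\sigma,4]$. At stage $s$ we delete words until each remaining $a$ has fewer than $D(s)$ remaining words $b$ with $\rho(a,b)\ge s$.

Deletion proceeds as follows. While some $a$ violates the condition, record $a$ together with a set $N(a)$ of $\lceil D(s)\rceil$ such words. Then delete $a$ and every word that now lies in $\lceil D(s)\rceil$ sets recorded at this stage. The number of deletions is at most twice the number of records.

Put $y=s/\sigma$ and $\alpha=Ay^{-1/2}$. We claim that stage $s$ has fewer than $\alpha M$ records. Given the claim, at most $M/8$ words are deleted in total if $\Lambda$ is large. The lemma then follows from $\sum_ss^3D(s)\le CB$.

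Suppose the claim fails. The bounds from the earlier stages give, for each recorded set $N$,
$$\|\mu_N\|^2=\mathbb E_{N\times N}\rho\le2s+\sum_{s'\ge2s}\frac{2s'D(s')}{D(s)}\le4s,$$
$$\mathbb E_{N\times N}\rho_+^3\le8s^3+\frac{CB}{D(s)}\le Cs^3y^{1/2}.$$
By (5), $\sigma(N)\le Csy^{1/6}$.

Choose a recorded $a_1$ uniformly, and then $a_2\in N(a_1)$ uniformly. Let $(a_3,a_4)$ be an independent copy of this pair, and choose $a_5,\dots,a_L$ independently and uniformly from $\mathcal C$. Each single word has atoms at most $1/(\alpha M)$, so its kernel has norm at most $\sigma/\alpha=sy^{-1/2}/A$. The kernel of $u_1u_2$ has norm at most $4\max_N\sigma(N)\le Csy^{1/6}$.

Let $Y=Z_{\{1,2,3,4\}}$, and let $\mathcal N$ be the sum of $|Z_S|$ over all $S$ other than $\{1,2\}$, $\{3,4\}$ and $\{1,2,3,4\}$. The list consists of independent groups, namely two pairs and $L-4$ single words. Each $S$ counted in $\mathcal N$ meets at least two groups, and meets one of them in exactly one word. So (6) gives
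$$\mathbb EY^2=O_L(s^2y^{1/3}),\qquad\mathbb E\mathcal N^2=O_L(s^2y^{-1/3}/A).$$
These implied constants, and those below, do not depend on $A$ or $B$.

The list is irregular with probability
$$P_1=O_L\Big(\frac1{D(s)}+\frac1{\alpha M}\Big)=O_L(s/B)+o(s).$$
The event $\mathcal N>\bar\beta s/20$ has probability $P_2=O_L(y^{-1/3}/A)$. Outside these two events, (4) gives
$$\operatorname{mar}(\mathcal L)\ge\bar\beta s/2-\bar\beta s/10-2\max(-Y,0),$$
since each index avoids one of the two pairs. By (9), this forces $Y<-\bar\beta s/10$. Hence
$$\mathbb EY\le-\frac{\bar\beta s}{10}(1-P_1-P_2)+O_L(P_1)+\sqrt{P_2\,\mathbb EY^2}\le-\frac{\bar\beta s}{20}$$
when $A$ and $B$ are large.

On the other hand, $\mathbb EY=\mathbb E_t[\beta_4(m)\phi^2]$, where $\phi=\mathbb E[u_1\mu_{N(a_1)}]$ satisfies $\|\phi\|^2\le16s$. By (2), $\mathbb EY\ge-C\bar\beta s/L$. This is a contradiction for large $L$. $\square$

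Call $T\subseteq\mathcal C'$ *large* if $|T|\ge MF^{-1/2}$. By Lemma 5 and (5), every large $T$ satisfies
$$\|(\rho-2\Lambda\sigma)_+\|_{L^3(T\times T)}=o(\sigma),\qquad\|\mu_T\|^2\le\|\rho\|_{L^3(T\times T)}=O_L(\sigma).\tag{10}$$
Also $\sigma(\mathcal C')\ge3\sigma/4$. To see this, let the deleted words form a fraction $x\le1/8$ of $\mathcal C$. By maximality, their kernel has norm at most $x^{-1/3}\sigma$. The triangle inequality gives $\sigma\le\sigma(\mathcal C')+x^{2/3}\sigma$.

### 5.3 Centering

**Lemma 6.** There are a large set $T$, the mean $\mu=\mu_{T_1}$ of a large set $T_1$, and a constant $s_*\ge0$ with the following properties. Put $v_a=u_a-\mu$ and $\bar\rho(a,b)=\langle v_a,v_b\rangle$.

(i) $\lambda:=\max_{\|\phi\|=1}\mathbb E_{a\in T}\langle v_a,\phi\rangle^2=o(\sigma)$.

(ii) $\|(\bar\rho-s_*\sigma)_+\|_{L^3(T\times T)}=o(\sigma)$.

(iii) If $s_*>0$, then $\Pr_{T\times T}[\bar\rho\ge s_*\sigma/2]=\Omega(1)$. If $s_*=0$, then $\|\mu\|^2=\Omega(\sigma)$.

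*Proof.* Let $T_0$ maximize $\|\mu_T\|^2+(\ln F)^{-1/2}\sigma\ln|T|$ over large sets $T$. Comparing with $\mathcal C'$ and using (10) shows that $|T_0|\ge MF^{-o(1)}$. Put $T_1=T_0$ if $\|\mu_{T_0}\|^2=\Omega(\sigma)$, and $T_1=\mathcal C'$ if $\|\mu_{T_0}\|^2=o(\sigma)$. In both cases $\sigma(T_1)=\Omega(\sigma)$. Moreover, with $\mu=\mu_{T_1}$, maximality gives
$$\|\mu_{T'}\|^2\le\|\mu\|^2+o(\sigma)\quad\text{whenever }T'\subseteq T_1\text{ has density }\Omega(1).\tag{11}$$

We first prove (i) with $T_1$ in place of $T$. By (10), $\|\bar\rho\|_3=O_L(\sigma)$ on $T_1\times T_1$. Suppose that $\lambda=\Omega(\sigma)$. Take a maximizing $\phi$ and put $z(a)=\langle v_a,\phi\rangle/\sqrt\lambda$. Then
$$\mathbb Ez=0,\qquad\mathbb Ez^2=1,\qquad\lambda z(a)=\mathbb E_b[\bar\rho(a,b)z(b)].$$
It follows that $\|z\|_3=O(1)$, and Hölder's inequality gives $\mathbb E|z|=\Omega(1)$. So $T_+=\{z>0\}$ and its complement $T_-$ have densities $x,1-x=\Omega(1)$, and $\|\mu_{T_+}-\mu\|^2=\Omega(\sigma)$. Then
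$$x\|\mu_{T_+}\|^2+(1-x)\|\mu_{T_-}\|^2\ge\|\mu\|^2+\Omega(\sigma),$$
contradicting (11).

Now $\mathbb E_{T_1}\langle v_a,\mu\rangle^2\le\lambda\|\mu\|^2=o(\sigma^2)$. Removing an $o(1)$ fraction of $T_1$ leaves a set $T$ on which $\langle v_a,\mu\rangle=o(\sigma)$ uniformly. Property (i) persists, and $\sigma(T)=\Omega(\sigma)$ by the $L^3$ bound in (10). On $T\times T$ we have $\bar\rho=\rho-\|\mu\|^2+o(\sigma)$ uniformly.

Pass to a subsequence along which the law of $\bar\rho/\sigma$ converges. By (10), the limit is supported in $(-\infty,2\Lambda]$. Let $s_*$ be the larger of $0$ and the top of its support. Then (10) gives (ii), and the first part of (iii) is immediate. If $s_*=0$, then (ii) and (5) give $\|\bar\rho\|_3=o(\sigma)$. Hence $\|\mu\|^2=\sigma(T)+o(\sigma)=\Omega(\sigma)$. $\square$

### 5.4 Proof of Theorem 3

Choose $a_1,\dots,a_L$ independently and uniformly from $T$. The list is regular with probability $1-o(1)$. Put $v_i=v_{a_i}$ and $\bar Z_S=\mathbb E_t[\beta_{|S|}(m)v_S]$.

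By Lemma 6(i), any term $\mathbb E_t[\phi\mu v_i]$, with $\phi$ bounded and independent of $a_i$, has $L^2$ norm $O_L(\sqrt\lambda\,\|\mu\|)=o(\sigma)$. Expanding $u_i=\mu+v_i$ therefore gives
$$Z_S=\mathbb E_t[\beta_{|S|}(m)\mu^{|S|}]+\bar Z_S+o(\sigma)\quad\text{in }L^2.$$
By (4) and (7),
$$\operatorname{mar}(\mathcal L)\ge\Delta(\mu)+\overline{\operatorname{mar}}-o(\sigma)\quad\text{in }L^2,\tag{12}$$
where $\overline{\operatorname{mar}}$ is computed from the $\bar Z_S$. By (6), $\|\bar Z_S\|_2=O_L(\|\bar\rho\|_2)=O_L(\sigma)$.

If $s_*=0$, then $\|\bar\rho\|_2=o(\sigma)$ and $\Delta(\mu)=\Omega(\sigma)$. So (12) contradicts (9).

Now let $s_*>0$, and let $H\ge2$ be an absolute constant to be chosen. Call $a_1,\dots,a_H$ *hubs* and the other words *leaves*. Condition on the event that $\bar\rho\ge s_*\sigma/2$ for every hub–leaf pair. By Lemma 6(iii) and two applications of Jensen's inequality, this event has probability $\Omega(1)$. So all the preceding estimates survive the conditioning.

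Given the hubs, the leaves are independent and uniform on a set $T'\subseteq T$, of density $\kappa$ say. The conditioning weights the hubs by $\kappa^{L-H}$, so $\mathbb E\kappa^{-1}=O(1)$. By (5) and Lemma 6(ii),
$$\|\bar\rho\|_{L^2(T'\times T')}\le2s_*\sigma+o(\sigma)/\kappa.\tag{13}$$
The same statements hold with hubs and leaves exchanged. We split the sets $S$ into three classes.

**One hub and one leaf.** These terms are positive. By (2), they contribute at least
$$\tfrac14(H-1)(L-H-1)\bar\beta s_*\sigma\ge cH\sqrt L\,s_*\sigma$$
to each of the $2L$ forms in (4).

**At least two hubs and at most one leaf.** Condition on the leaves and apply (6) to two of the hubs. With (13), this gives
$$\mathbb E|\bar Z_S|\le C_H\max_t|\beta_{|S|}(m(t))|\,(s_*+o(1))\sigma.$$
There are at most $2^H$ such sets without a leaf. There are at most $2^HL$ with one leaf, and these have order at least three. By (2), the whole class contributes at most $C_H'(s_*+o(1))\sigma$ in $L^1$.

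**At least two leaves.** Let $d_i^*$ and $h^*=\sum_id_i^*$ be the contributions of this class to $d_i$ and $h$. As in the derivation of (12), we may replace $v$ by $u$ on the hubs at a cost of $o(\sigma)$. By (3), we then have
$$d_i^*=\sum_R\mathbb E_t[\phi_{i,R}v_R].$$
Here $R$ runs over sets of at least two leaves. The number $\phi_{i,R}(t)$ is the coefficient of $\prod_{j\in R}(x_j-m(t))$ in the multilinear expansion of $x_i\operatorname{sgn}\sum_jx_j$, with the hub variables fixed to their values at $t$. Parseval's identity gives $\sum_R\phi_{i,R}(t)^2(1-m(t)^2)^{|R|}\le1$. Since $m(t)^2\le4/L$, it follows that $\sum_R\phi_{i,R}(t)^2\le C$.

Given the hubs, write $v_j=v_j'+\delta$ on the leaves, where $\delta=\mu_{T'}-\mu$. Both $\|\delta\|^2$ and the operator norm of the covariance of $v_j'$ are at most $\lambda/\kappa$. Each term containing $\delta$ also contains a second factor $\delta$ or a factor $v_j'$. Its conditional $L^2$ norm is thus $O_L(\lambda/\kappa)$, and all these terms together are $o(\sigma)$ in $L^1$.

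The remaining terms have conditional mean zero and are orthogonal for distinct $R$. Let $K'$ be the covariance kernel of a uniform word from $T'$. Then $|K'|\le1$ and $\|K'\|\le\|\bar\rho\|_{L^2(T'\times T')}$. The conditional second moment of the remaining sum is
$$\sum_R\mathbb E_{t,t'}\big[\phi_{i,R}(t)\phi_{i,R}(t')K'(t,t')^{|R|}\big]\le C\|K'\|^2.$$
Using $\max_i|d_i^*|\le(\sum_i|d_i^*|^2)^{1/2}$ and (13), we obtain
$$\mathbb Eh^*=o(\sigma),\qquad\mathbb E\max_i|d_i^*|\le C\sqrt L\,s_*\sigma+o(\sigma).$$

Adding the three classes and using $\Delta(\mu)\ge0$ in (12),
$$\mathbb E\operatorname{mar}(\mathcal L)\ge\big(cH\sqrt L-C\sqrt L-C_H''\big)s_*\sigma-o(\sigma).$$
Choose $H$ large and then $L_0$ large, so that the right side is $\Omega(\sigma)$. The margin has $L^2$ norm $O(\sigma)$, so it is $\Omega(\sigma)$ with probability $\Omega(1)$. The list is regular with probability $1-o(1)$, and this contradicts (9). Thus (8) holds. $\square$

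## 6. Construction

**Theorem 7.** Let $L\equiv3\pmod4$, $L\ge11$, and let the profile be mixed. For every small $\epsilon>0$ there is a code with this profile that is list-decodable with radius $\tau+\epsilon$ and has size
$$\Omega_L\big(\epsilon^{-3}\log^{-6L}(1/\epsilon)\big).$$
Its length can be any $n\ge C_L\epsilon^{-2}\log(1/\epsilon)$ for which the block sizes and weights are integers.

We define a distribution on columns from three ingredients, and then sample it.

### 6.1 The base code

Let $q$ be a large power of two, let $\operatorname{tr}:\mathbb F_q\to\mathbb F_2$ be the trace, and let $\psi=(-1)^{\operatorname{tr}}$. Codewords will be labelled by the group
$$G=\{(b,z)\in\mathbb F_q\times\mathbb F_{q^2}:\operatorname{tr}b=0\},\qquad|G|=q^3/2=2^\ell.$$
Let $Q$ be the least power of four with $Q\ge\ell^{2L}$, and let $V\subseteq\mathbb F_q$ be an additive subgroup of size $Q$. Let $\zeta:V\to\{\pm1\}$ be a bent function, so that its inner product with every character of $V$ is $\pm\sqrt Q$. Fix $b_0$ with $\operatorname{tr}b_0=1$.

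For $\omega=(\nu,x)$ uniform in $(V\setminus\{0\})\times\mathbb F_{q^2}$ and $a=(b,z)\in G$, put
$$\chi_a(\omega)=\psi\big(\nu(bx^{q+1}+zx+(zx)^q)\big),\qquad\theta(\omega)=\zeta(\nu)\psi(\nu b_0x^{q+1}).$$
Note that $\chi_a\chi_{a'}=\chi_{a+a'}$. Let $\Gamma(a)=\mathbb E\chi_a$ and $\tilde\Gamma(a)=\mathbb E[\theta\chi_a]$.

**Lemma 8.** We have $\Gamma(0)=1$, and $\Gamma(a)\in\{-\frac1q,\,0,\,\frac1{q(Q-1)}\}$ for $a\ne0$. For every $a$,
$$|\tilde\Gamma(a)|=\frac{1+O(Q^{-1/2})}{q\sqrt Q}.$$

*Proof.* If $b=0$ and $z\ne0$, the average over $x$ vanishes. If $b\ne0$, then
$$bx^{q+1}+zx+(zx)^q=b(x+z^q/b)^{q+1}+z^{q+1}/b.$$
The norm $x\mapsto x^{q+1}$ takes each nonzero value of $\mathbb F_q$ exactly $q+1$ times. So the average over $x$ is $-\psi(\nu z^{q+1}/b)/q$. A character of $V$ sums to $Q-1$ or $-1$ over $V\setminus\{0\}$, which gives the values of $\Gamma$.

For $\tilde\Gamma$, replace $b$ by $b+b_0\ne0$. The sum of $\zeta$ times a character over $V\setminus\{0\}$ has absolute value $\sqrt Q\pm1$. $\square$

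### 6.2 Unequal magnitudes

**Lemma 9.** For large $\ell$ there is a function $W:\binom Gr\to[1/\ell,1]$ with the following properties.

(i) Among the $r$-subsets of any $L$-set, the largest value of $W$ occurs at most four times. Every other value is smaller by a factor of at least $2L$.

(ii) There are jointly distributed random variables $\varsigma$ and $(\phi_a)_{a\in G}$ in $[-1,1]$ such that $\mathbb E\phi_S\ge1/2$ for all $S\subseteq G$, and $\mathbb E[\varsigma\phi_B]=\frac14r^{-r}\ell^{1-r}W(B)$ for all $r$-sets $B$.

*Proof.* Identify $G$ with $\{0,1\}^\ell$ in lexicographic order. For $a_1<a_2<\cdots$, let $\delta_j\in[\ell]$ be the first position where $a_j$ and $a_{j+1}$ differ. Consecutive $\delta_j$ are distinct.

Given a sequence of integers with distinct neighbours, replace each consecutive pair $(x,y)$ by $(i,x_i)$, where $i$ is the first binary digit at which $x$ and $y$ differ. The new sequence again has distinct neighbours. Applying this twice to $(\delta_j)$ colours increasing quadruples with $O(\log\log\ell)$ colours, in such a way that $(a_1,\dots,a_4)$ and $(a_2,\dots,a_5)$ always get different colours.

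Colour an $r$-set by the sequence of colours of its consecutive quadruples. This uses $o(\log\ell)$ colours. Number them, and let $W(B)=(2L)^{-e}$ if $B$ has colour $e$.

Let $B_i$ be the set $\{a_1<\dots<a_L\}$ with $a_i$ removed. If $i'\ge i+4$, then positions $i,\dots,i+3$ hold $a_{i+1},\dots,a_{i+4}$ in $B_i$ and $a_i,\dots,a_{i+3}$ in $B_{i'}$. So these two sets have different colours, which proves (i).

For (ii), note that $W(B)=W(\boldsymbol\delta)$ depends only on the vector $\boldsymbol\delta=(\delta_1,\dots,\delta_{r-1})$ of $B$. Set $W(\boldsymbol\delta)=0$ for vectors that do not occur. Choose $\boldsymbol\delta\in[\ell]^{r-1}$ uniformly. For each $j<r$, assign independent random signs to all strings of length $\delta_j-1$, and let $e_j(a)$ be the sign of the prefix of $a$ of that length. Put
$$f_j(a)=e_{j-1}(a)\mathbf 1[a(\delta_{j-1})=1]\cdot e_j(a)\mathbf 1[a(\delta_j)=0],$$
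omitting the factors with index $0$ or $r$. Given $\boldsymbol\delta$, the expectation of $\prod_jf_j(a_j)$ is the indicator that $a_1<\dots<a_r$ and that this tuple has vector $\boldsymbol\delta$.

Take further independent random signs $\varepsilon_j$, and put $\phi_a=\frac1r\sum_j\varepsilon_jf_j(a)$ and $\varsigma=W(\boldsymbol\delta)\prod_j\varepsilon_j$. Averaging $\varsigma\phi_B$ over the $\varepsilon_j$ keeps only the bijections between $[r]$ and $B$. Hence $\mathbb E[\varsigma\phi_B]=r^{-r}\ell^{1-r}W(B)$. Finally, with probability $3/4$ use $\phi\equiv1$ and $\varsigma=0$ instead. $\square$

### 6.3 Cancelling the intermediate orders

Let $\xi_0=\frac12(1-\max_j|m_j|)$.

**Lemma 10.** There are constants $A_2,A_r,A_*>0$ and, for each block $j$ and each $\vartheta\in[-1,1]$, a symmetric random variable $\xi_{j,\vartheta}\in[-\xi_0,\xi_0]$ such that
$$\sum_j\alpha_j\beta_p(m_j)\,\mathbb E\xi_{j,\vartheta}^p=\begin{cases}A_2,&p=2,\\0,&2<p<r,\\A_r+A_*\vartheta,&p=r.\end{cases}$$

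*Proof.* Odd moments vanish by symmetry. Consider the vectors $(\alpha_j\beta_p(m_j)\xi^p)_{p=4,6,\dots,r-2}$, over all $j$ and all $\xi\in(0,\xi_0]$. We claim that they generate the whole space as a convex cone. Otherwise some $y\ne0$ has $\sum_py_p\beta_p(m_j)\xi^p\ge0$ for all $j$ and $\xi$. Take the least $p$ with $y_p\ne0$. Since the profile is mixed, some $j$ has $y_p\beta_p(m_j)<0$. Letting $\xi\to0$ gives a contradiction.

By the Vandermonde determinant, there is a signed measure $\varrho$ on $k+1$ points of $(0,\xi_0]$ whose moments of orders $0,2,\dots,r-2$ vanish and whose $r$th moment is positive. Give the first block the nonnegative measure $|\varrho|+\vartheta\varrho$. By the claim, we can add finitely supported nonnegative measures to the blocks, independent of $\vartheta$, so that the sums for $p=4,6,\dots,r-2$ vanish.

Scale all these measures by a common small factor, put the remaining mass at $0$, and attach a random sign. The constants are positive because $\beta_2>0$ and, as $k$ is odd, $\beta_r>0$. $\square$

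### 6.4 Proof of Theorem 7

Generate a column in block $j$ as follows. Draw $\omega$ and $(\varsigma,\phi)$ independently. Draw $\xi=\xi_{j,\vartheta}$ with $\vartheta=\varsigma\theta(\omega)$. Then let the entries $X_a$, $a\in G$, be independent signs with means
$$m_j+\xi\,\phi_a\,\chi_a(\omega).$$
Each entry has overall mean $m_j$.

For an $r$-set $B$, let $\Sigma_B=\sum_{a\in B}a\in G$. Let $g(B)$ be the expectation of $|\sum_{a\in B}X_a|-\gamma$, averaged over the blocks with weights $\alpha_j$. By (1) and Lemmas 9 and 10,
$$g(B)=A_2\sum_{\{a,a'\}\subseteq B}\mathbb E[\phi_a\phi_{a'}]\,\Gamma(a+a')+A_r\,\mathbb E[\phi_B]\,\Gamma(\Sigma_B)+A_*\,\mathbb E[\varsigma\phi_B]\,\tilde\Gamma(\Sigma_B).$$
As $q\to\infty$, the last term equals $(\pm1+o(1))\kappa W(B)$, where
$$\kappa=\frac{A_*r^{-r}\ell^{1-r}}{4q\sqrt Q}.$$
By the choice of $Q$, we have $\kappa=o(1/q)$ and $1/(qQ)=o(\kappa/\ell)$.

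Fix an $L$-set with $r$-subsets $B_1,\dots,B_L$. Put $g_i=g(B_i)$ and $g_i'=\frac1k\sum_jg_j-g_i$. We show that one of these $2L$ numbers is at most $-\Omega_L(\kappa/\ell)$. There are three cases.

1. *Some $\Sigma_{B_i}$ is zero.* The sums $\Sigma_{B_j}$ are distinct, so $i$ is unique. Then $g_i\ge A_r/2-o(1)$, while all other $g_j$ are $O_L(1/q)$. Hence $g_i'\le-\Omega_L(1)$.

2. *No $\Sigma_{B_i}$ is zero, but $\Gamma$ equals $-1/q$ at some $\Sigma_{B_i}$ or at the sum of some pair.* For a $B_i$ in which this occurs, one term of $g_i$ is at most $-\Omega_L(1/q)$ and all positive terms are $o(1/q)$. Hence $g_i\le-\Omega_L(1/q)$.

3. *Neither case holds.* By Lemma 8, $g_j=(\pm1+o(1))\kappa W(B_j)$ for every $j$. Choose $i$ with $W(B_i)$ largest. If $g_i<0$, we are done. Otherwise, Lemma 9(i) and $k\ge5$ give
$$-kg_i'=kg_i-\sum_jg_j\ge\big(k-4-\tfrac12-o(1)\big)\kappa W(B_i)\ge\frac{\kappa}{4\ell}.$$

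So in every case some form is at most $-\eta$, where $\eta=c_L/(q\ell^{2L})$.

Now sample $\alpha_jn$ independent columns in each block $j$. By Hoeffding's inequality and a union bound, with high probability all empirical values of $g(B)$, all block averages and all pairwise relative distances are within $O_L(\sqrt{\ell/n})$ of their expectations. Changing $O_L(\sqrt{\ell n})$ entries of each word makes its block averages exact.

If $n\ge C_L\ell/\eta^2$, every list of the resulting words has margin at most $-\eta/2$. The words are distinct, since any two entries of a column differ with probability $\Omega_L(1)$. By Lemma 2(a), the code is list-decodable with radius $\tau+\eta/(5L+5)$. Its size is $q^3/2$. Taking the largest $q$ for which $\eta/(5L+5)\ge\epsilon$ completes the proof. $\square$

Theorems 3 and 7 combine as follows.

**Corollary 11.** Let $L\equiv3\pmod4$ be sufficiently large, and let the profile be near-balanced and mixed. The largest code with this profile that is list-decodable with radius $\tau+\epsilon$ has size between
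$$\Omega_L\big(\epsilon^{-3}\log^{-6L}(1/\epsilon)\big)\quad\text{and}\quad O_L(\epsilon^{-3}).$$
For lengths $n$ at which the block sizes and weights are integers, the largest such code that is list-decodable with radius $\tau$ has size between
$$\Omega_L\big(n^{3/2}\log^{-6L-2}n\big)\quad\text{and}\quad O_L(n^{3/2}).$$

## 7. Open problems

1. For unconstrained codes and large odd $L$, the exponent lies between $1$, by [ABP19], and $3$, by Theorem 3. A profile with one block is never mixed, so our construction does not apply. Corollary 11 shows that an upper bound with a smaller exponent cannot hold for all near-balanced profiles.

2. When $L\equiv1\pmod4$, the coefficient $\beta_r$ is negative and the second case in Section 6.4 fails. We do not know whether cubic growth occurs for these $L$.

3. We have not computed $L_0$, and we do not know whether the logarithmic factors in Theorem 7 are necessary.
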